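\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Speed Selection Threshold and the Classification of Traveling Waves in the Lotka--Volterra Competition System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Xiao and Zhou proved that the minimal wave speed of the monostable Lotka--Volterra competition system is linearly selected up to a threshold value of the competition rate, and that the threshold is characterized by the decay of the minimal wave. We give a short, self-contained proof of this theorem and of the accompanying classification of traveling waves. It rests on a monotone iteration, one explicit barrier and one sliding argument. The weak, critical and strong--weak competition cases are treated together, and no asymptotic expansion behind the front is needed.
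\end{abstract}

\section{Introduction}

A front invading an unstable state may travel at the speed predicted by the linearization at that state, or it may travel faster. Both possibilities occur in the example of Hadeler and Rothe \cite{HR},
\[
w_t=w_{xx}+w(1-w)(1+sw).
\]
Its minimal wave speed equals the linear value $2$ exactly when $s\le2$. The minimal wave decays like $\xi e^{-\xi}$ for $s<2$, like $e^{-\xi}$ for $s=2$, and faster for $s>2$. Thus the loss of linear selection can be read off from the tail of the wave. This paper concerns the same phenomenon for two competing species, where neither explicit solutions nor a phase plane is available.

\subsection{Traveling waves of the competition system}

Consider
\begin{equation}\label{system}
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu).
\end{equation}
Throughout, $d,r>0$ and $a\in(0,1)$ are fixed, and $b>0$ is a parameter. The state $(0,1)$ is unstable, and the linear speed is
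\[
c_0:=2\lambda,\qquad\text{where }\lambda:=\sqrt{1-a}.
\]
A \emph{wave for $(c,b)$} is a solution of
\begin{equation}\label{tw}
\left\{
\begin{aligned}
&U''+cU'+U(1-U-aV)=0,\qquad dV''+cV'+rV(1-V-bU)=0,\\
&(U,V)(-\infty)=(u^*,v^*),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V',
\end{aligned}
\right.
\end{equation}
where $(u^*,v^*)=\big(\frac{1-a}{1-ab},\frac{1-b}{1-ab}\big)$ if $b<1$, and $(u^*,v^*)=(1,0)$ if $b\ge1$.

The existence of a minimal speed $c^*(b)$ goes back to Kan-on \cite{Kanon} and to Li, Weinberger and Lewis \cite{LWL}. Sufficient conditions for linear selection, $c^*(b)=c_0$, were given in \cite{LLW,Huang}, and examples of nonlinear selection in \cite{HH,HS}. Alhasanat and Ou \cite{AO} characterized nonlinear selection by the fast decay of $U$, using an implicit function theorem in a weighted space. Related results for other monotone problems are in \cite{Roquejoffre,TPT,MO}, and the transition between the two regimes is studied by continuation in \cite{AHS}.

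Wu, Xiao and Zhou \cite[Theorems 2.13 and 2.16]{WXZ} obtained the full picture for all $b>0$, including the decay at the threshold. Their slicing method perturbs a slowly decaying wave into a super-solution for nearby parameters. For \eqref{system} they construct seven pairs of auxiliary functions, each glued from three to five pieces. They also use the asymptotics of waves at $-\infty$, which for $b=1$ come from a center manifold reduction, and the spreading theory of the Cauchy problem. The recent paper \cite{MXZ} takes these two theorems as input, and we know of no other proof of them.

\subsection{Intuitive explanation of the method}

Call a wave \emph{steep} if $U=O(e^{-\lambda\xi})$ at $+\infty$. We show that a wave is steep exactly when it is minimal and $b\ge b^*$, where $b^*$ is the threshold. Instead of perturbing a wave, we approach it from parameters at which there is no wave. Two facts suffice.
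\begin{itemize}
\item At such parameters a monotone iteration advances forever. Its iterates are sub-solutions, and ahead of a fixed level they stay below one barrier that decays like $e^{-\lambda\xi}$. Following that level, we obtain a steep sub-solution at every limit of such parameters (Proposition \ref{prop:sub}).
\item A steep sub-solution can coexist with a wave only by being that wave (Proposition \ref{prop:slide}). Behind the front, the maximum principle holds with the growing weight $e^{-\mu\xi}$ because the speed is positive. For this reason the degenerate case $b=1$ needs no separate treatment.
\end{itemize}

The tools are classical. The iteration is a resolvent form of Weinberger's recursion \cite{Weinberger}, and the extraction of waves with a vanishing obstacle follows \cite{LWL}. Sliding is due to Berestycki and Nirenberg \cite{BN}, and it has been applied to \eqref{tw} in \cite{GL,WXZ}. Barriers made of two exponentials are familiar from the Fisher--KPP equation and also appear in \cite{WXZ}. The semi-waves of Du, Wang and Zhou \cite{DWZ} are an earlier way of approaching $c^*(b)$ from below. Our contribution is the combination of the two facts above, which replaces all the glued constructions.

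\subsection{Outline of the paper}

Section 2 states the results. Section 3 collects elementary properties of waves. Section 4 proves the two propositions and the threshold theorem. Section 5 deduces the classification.

\section{Main results}

The first theorem is \cite[Theorem 2.13]{WXZ}, together with the existence of the minimal speed.

\begin{theorem}\label{th:threshold}
For every $b>0$ there is $c^*(b)\ge c_0$ such that a wave for $(c,b)$ exists if and only if $c\ge c^*(b)$. There is $b^*\in(0,\infty)$ such that
\begin{equation}\label{threshold}
c^*(b)=c_0\ \text{ for }0<b\le b^*,\qquad c^*(b)>c_0\ \text{ for }b>b^*.
\end{equation}
For any wave $(U,V)$ with speed $c^*(b)$, the following are equivalent:
\begin{itemize}
\item[(i)] $b=b^*$;
\item[(ii)] $U(\xi)=Be^{-\lambda\xi}+o(e^{-\lambda\xi})$ as $\xi\to+\infty$, for some $B>0$;
\item[(iii)] $I:=\displaystyle\int_\R e^{\lambda\xi}\,U\,[a(1-V)-U]\,d\xi=0$.
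\end{itemize}
In fact, $I$ has the sign of $b-b^*$.
\end{theorem}

The second is \cite[Theorem 2.16]{WXZ}. For $c>c_0$ put $\lambda^\pm(c):=\frac12\big(c\pm\sqrt{c^2-c_0^2}\,\big)$, so that $\lambda^-(c)<\lambda<\lambda^+(c)$. This notation is used only when $c>c_0$.

\begin{theorem}\label{th:class}
Let $(U,V)$ be a wave for $(c,b)$. As $\xi\to+\infty$:
\begin{itemize}
\item[(1)] $U=(A\xi+B+o(1))e^{-\lambda\xi}$, with $A>0$ or with $A=0<B$, if and only if $c=c^*(b)=c_0$;
\item[(2)] $U=(A+o(1))e^{-\lambda^+(c)\xi}$ with $A>0$ if and only if $c=c^*(b)>c_0$;
\item[(3)] $U=(A+o(1))e^{-\lambda^-(c)\xi}$ with $A>0$ if and only if $c>c^*(b)$.
\end{itemize}
\end{theorem}

\begin{remark}
Apart from the maximum principle, the only result we quote is a textbook fact on linear second order equations, stated in the proof of Lemma \ref{lem:asy}. The paper \cite{WXZ} also contains analogous theorems for scalar equations with local and nonlocal diffusion, which we do not discuss.
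\end{remark}

\section{Preliminary for the competition system}

\subsection{The cooperative form}

Inequalities and maxima of vectors are taken componentwise, and $|\cdot|$ is the maximum norm. With $W=1-V$ and $\Phi=(U,W)$, the equations in \eqref{tw} read
\[
N_{c,b}[\Phi]:=L\Phi+F(\Phi)=0,
\]
where $L=\operatorname{diag}(L_1,L_2)$, $L_1=\partial_\xi^2+c\partial_\xi$, $L_2=d\partial_\xi^2+c\partial_\xi$, and
\[
F(U,W)=\big(U(1-a-U+aW),\ r(1-W)(bU-W)\big).
\]
A wave decreases from $p=p_b:=(u^*,w^*)$ to $0$, where $w^*=1-v^*$. We have
\[
u^*=1-a+aw^*,\qquad w^*=\min\{bu^*,1\},
\]
and $p_b$ is continuous and nondecreasing in $b$. The zeros of $F$ between $0$ and $p$ are $0$, $p$, and, if $b\ge1$, also $(0,1)$. The nonzero ones have norm at least $1-a$.

If $\Phi$ is nonincreasing with values in $[0,1]^2$, and if $c\le c'$ and $b\ge b'$, then
\begin{equation}\label{mono}
N_{c,b}[\Phi]-N_{c',b'}[\Phi]=(c-c')\Phi'+\big(0,\ r(b-b')U(1-W)\big)\ge0.
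\end{equation}
We fix $\mu:=\lambda/\max\{1,d\}$, so that
\begin{equation}\label{mu}
L_ie^{-\gamma\xi}\le-\lambda\gamma e^{-\gamma\xi}\qquad\text{for }i=1,2,\quad 0<\gamma\le\mu,\quad c\ge c_0.
\end{equation}

Let $M:=2+r(1+b)$ and $H(\Phi):=M\Phi+F(\Phi)$. Then $H$ is order preserving on $[0,1]^2$, and waves satisfy $(M-L)\Phi=H(\Phi)$. On bounded functions, $(M-L)^{-1}$ acts on each component by convolution with a positive kernel of mass $1/M$. It maps bounded sets of continuous functions to sets bounded in $C^2$, and it gains one more derivative on Lipschitz functions. Hence, for bounded $(c,b)$, the translates of waves are precompact in $C^2_{\rm loc}$. The same applies to the iterates \eqref{iter} below and to their limits.

\begin{lemma}\label{lem:wave}
Let $c>0$ and let $\Phi$ be a nonincreasing solution of $N_{c,b}[\Phi]=0$ on $\R$ with $0\le\Phi\le p$ and $0<|\Phi(0)|<1-a$. Then $\Phi$ is a wave.
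\end{lemma}

\begin{proof}
The limits $\Phi(\pm\infty)$ are zeros of $F$, and $\Phi'(\pm\infty)=0$. Thus $\Phi(+\infty)=0$, and $\Phi(-\infty)$ is $p$ or $(0,1)$. In the latter case $U\equiv0$, and integrating $dW''+cW'=rW(1-W)\ge0$ over $\R$ gives $-c\ge0$, which is false. So $\Phi(-\infty)=p$. Finally $(M-L)(-\Phi')=H'(\Phi)(-\Phi')\ge0$, and the strong maximum principle gives $U'<0$ and $W'<0$.
\end{proof}

\subsection{Asymptotic behavior of traveling waves near $+\infty$}

\begin{lemma}\label{lem:tail}
Every wave satisfies $c\ge c_0$ and $0<-U'/U\le c+1$. Moreover $U=O(e^{-\gamma\xi})$ at $+\infty$ for some $\gamma\in(0,\mu]$, and for any such $\gamma$ also $W=O(e^{-\gamma\xi})$.
\end{lemma}

\begin{proof}
The positive function $\rho=-U'/U$ satisfies, on all of $\R$,
\[
\rho'=\rho^2-c\rho+q,\qquad q:=1-U-aV\ge-1,\qquad q(+\infty)=\lambda^2.
\]
If $c<c_0$, then $(\arctan\rho)'$ is bounded below by a positive constant for large $\xi$, which is impossible. If $\rho>c+1$ at some point, then $\rho$ blows up at a finite point. From $\rho'\ge q-c\rho$ we get $\liminf_{\xi\to+\infty}\rho\ge\lambda^2/c$, so $U$ decays exponentially.

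Take $C\ge1$ with $bU\le Ce^{-\gamma\xi}$ on $[0,\infty)$. At a positive maximum of $W-Ce^{-\gamma\xi}$ on $[0,\infty)$ we would have $L_2W\le0$ by \eqref{mu}, whereas $L_2W=r(1-W)(W-bU)>0$. Hence $W\le Ce^{-\gamma\xi}$.
\end{proof}

\begin{lemma}\label{lem:asy}
Let $\Phi$ be a wave, and let $\xi\to+\infty$.
\begin{itemize}
\item[(a)] If $c=c_0$, then $e^{\lambda\xi}U=A\xi+B+o(1)$ and $(e^{\lambda\xi}U)'\to A$, where $A>0$ or $A=0<B$. The wave is steep if and only if $A=0$.
\item[(b)] If $c>c_0$, then $U\sim Ae^{-\lambda^+(c)\xi}$ if the wave is steep, and $U\sim Ae^{-\lambda^-(c)\xi}$ if it is not, with $A>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Y=e^{c\xi/2}U>0$ solves $Y''=(\kappa^2+g)Y$, where $\kappa=\frac12\sqrt{c^2-c_0^2}$ and $g=U-aW$. By Lemma \ref{lem:tail}, $g$ decays exponentially. Whenever $g$ is continuous and $\int^\infty\xi|g|\,d\xi<\infty$, such an equation has a basis of solutions with $Y_\pm\sim e^{\pm\kappa\xi}$ if $\kappa>0$, and with $Y_+\sim\xi$, $Y_-\to1$ if $\kappa=0$; see \cite[Chapter XI, \S9]{Hartman}. This gives (b).

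If $\kappa=0$, then $Y=O(\xi)$, so $Y''=gY$ decays exponentially, and the expansion in (a) follows by integration. If $A=0$, then $Y$ is a positive multiple of $Y_-$, so $B>0$.
\end{proof}

\section{Threshold of the competition system}

A \emph{steep sub-solution for $(c,b)$} is a nonincreasing $C^2$ function $\Psi=(P,Q)\not\equiv0$ on $\R$ such that
\[
0\le\Psi\le p_b,\qquad N_{c,b}[\Psi]\ge0,\qquad P=O(e^{-\lambda\xi}),\quad Q=O(e^{-\mu\xi})\ \text{ as }\xi\to+\infty.
\]
By Lemma \ref{lem:tail}, every steep wave is a steep sub-solution.

\subsection{Construction of the sub-solution}

\begin{proposition}\label{prop:sub}
Let $(c_n,b_n)\to(c,b)$, with $c_n\ge c_0$ and $b_n,b>0$. If there is no wave for any $(c_n,b_n)$, then there is a steep sub-solution for $(c,b)$.
\end{proposition}

To prepare the proof, fix $c\ge c_0$, $b>0$, and a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $\varepsilon\in(0,1)$ define
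\begin{equation}\label{iter}
\Psi_0=0,\qquad \Psi_{k+1}=(M-L)^{-1}H\big(\max\{\Psi_k,\varepsilon\chi p\}\big).
\end{equation}
By induction, $0\le\Psi_k\le\Psi_{k+1}\le p$, each $\Psi_k$ is nonincreasing, and $\Psi_k(+\infty)=0$. Moreover,
\begin{equation}\label{itersub}
N_{c,b}[\Psi_{k+1}]=H(\Psi_{k+1})-H(\Psi_k)\ge0\qquad\text{on }[0,\infty).
\end{equation}
Write $\Psi^\varepsilon:=\lim_{k\to\infty}\Psi_k$.

\begin{lemma}\label{lem:advance}
If there is no wave for $(c,b)$, then $|\Psi^\varepsilon(+\infty)|\ge1-a$ for some $\varepsilon\in(0,1)$.
\end{lemma}

\begin{proof}
We have
\[
N_{c,b}[\Psi^\varepsilon]=H(\Psi^\varepsilon)-H\big(\max\{\Psi^\varepsilon,\varepsilon\chi p\}\big).
\]
The right side is nonpositive, is $O(\varepsilon)$ uniformly on $\R$, and vanishes on $[0,\infty)$. So $\Psi^\varepsilon(+\infty)$ is a zero of $F$. If the conclusion fails, it equals $0$ for every $\varepsilon$.

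The limit $(q_1,q_2)=\Psi^\varepsilon(-\infty)$ satisfies $F(q_1,q_2)\le0$. Also $q_1>0$, since the first component of $\Psi_1$ is positive. Hence $q_1\ge1-a$. We may therefore translate $\Psi^\varepsilon$ so that its norm at $0$ is $(1-a)/2$. As $\varepsilon\to0$, a subsequence converges to a wave by Lemma \ref{lem:wave}, a contradiction.
\end{proof}

A \emph{barrier for $(c,b)$} is a $C^2$ function $\psi:[0,\infty)\to[0,1]^2$ with $N_{c,b}[\psi]\le0$ and $\psi(+\infty)=0$.

\begin{lemma}\label{lem:barrier}
Let $\psi$ be a barrier. If $\Psi_k(x)\le\psi(0)$ for some $x\ge0$, then $\Psi_k(x+\cdot)\le\psi$ on $[0,\infty)$. In particular, if $\psi(0)\ge p$, then there is a wave for $(c,b)$.
\end{lemma}

\begin{proof}
We show $\Psi_j(x+\cdot)\le\psi$ for $j\le k$ by induction, starting from $\Psi_0=0$. Suppose it holds for some $j<k$. The bounded function $y=\psi-\Psi_{j+1}(x+\cdot)$ satisfies $y(0)\ge\psi(0)-\Psi_k(x)\ge0$ and
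\[
(M-L)y\ge H(\psi)-H(\Psi_j(x+\cdot))\ge0\qquad\text{on }[0,\infty).
\]
So $y\ge0$ by the maximum principle. If $\psi(0)\ge p$, we may take $x=0$ for all $k$ and $\varepsilon$. Then $\Psi^\varepsilon(+\infty)=0$ for all $\varepsilon$, and Lemma \ref{lem:advance} gives a wave.
\end{proof}

\begin{lemma}\label{lem:explicit}
Let $\beta>0$ and $\delta:=\min\{1,\mu^2/(4\beta)\}$. Then
\begin{equation}\label{psi}
\psi(\xi):=\Big(\delta\,(2-e^{-\mu\xi})\,e^{-\lambda\xi},\ \tfrac12\mu^2e^{-\mu\xi}\Big)
\end{equation}
is a barrier for all $(c,b)$ with $c\ge c_0$ and $b\le\beta$.
\end{lemma}

\begin{proof}
Since $\mu\le\lambda<1$, the function $\psi$ is nonincreasing on $[0,\infty)$ and $\psi(0)=(\delta,\mu^2/2)\in[0,1]^2$. By \eqref{mono} it suffices to treat $(c,b)=(c_0,\beta)$. For the first component,
\[
L_1\psi_1+F_1(\psi)\le\psi_1''+2\lambda\psi_1'+\lambda^2\psi_1+a\psi_1\psi_2\le(-1+a)\,\delta\mu^2e^{-(\lambda+\mu)\xi}<0.
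\]
For the second, $L_2\psi_2\le0$ by \eqref{mu}, and $F_2(\psi)\le0$ because $\beta\psi_1\le2\beta\delta e^{-\lambda\xi}\le\psi_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Let $\psi$ be the barrier \eqref{psi} with $\beta=\sup_nb_n$. Fix $\theta\in(0,1-a)$ with $(\theta,\theta)\le\psi(0)$. By Lemma \ref{lem:advance}, for each $n$ some iterate $\Psi_k$ associated with $(c_n,b_n)$ satisfies $|\Psi_k(n)|>\theta$. Since $\Psi_k(+\infty)=0$, there is $x_n>n$ with $|\Psi_k(x_n)|=\theta$. By \eqref{itersub} and Lemma \ref{lem:barrier}, the translate $\Theta_n:=\Psi_k(x_n+\cdot)$ satisfies
\[
|\Theta_n(0)|=\theta,\qquad N_{c_n,b_n}[\Theta_n]\ge0\ \text{ on }[-n,\infty),\qquad \Theta_n\le\psi\ \text{ on }[0,\infty).
\]
Any $C^2_{\rm loc}$ limit of a subsequence is a steep sub-solution for $(c,b)$.
\end{proof}

\subsection{The sliding argument}

\begin{proposition}\label{prop:slide}
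Let $\Phi$ be a wave for $(c,b)$, and let $\Psi$ be a steep sub-solution for $(c',b')$, where $c'\ge c$ and $b'\le b$. Then $\Psi$ is a translate of $\Phi$, and $(c',b')=(c,b)$.
\end{proposition}

\begin{proof}
By \eqref{mono}, $\Psi=(P,Q)$ is also a steep sub-solution for $(c,b)$. For $h\in\R$ write $(U,W)=\Phi(\cdot-h)$ and $z=z^h:=\Psi-\Phi(\cdot-h)$. Subtracting the equations gives
\begin{equation}\label{lin}
Lz+Gz\ge0,\qquad
G:=\begin{pmatrix}1-a+aQ-P-U&aU\\ rb(1-Q)&r(Q+W-1-bU)\end{pmatrix}.
\end{equation}
The off-diagonal entries of $G$ are nonnegative.

\begin{claim}\label{cl}
Let $J$ be a closed half-line and let $\omega\in C^2(J;(0,\infty)^2)$. Assume that $z\le0$ at the endpoint of $J$, and that for $i=1,2$ we have $\limsup z_i/\omega_i\le0$ at the infinite end of $J$ and
\[
E_i:=L_i\omega_i+(G\omega)_i<0\qquad\text{wherever }z_i>0.
\]
Then $z\le0$ on $J$.
\end{claim}

Otherwise $t:=\max_i\sup_Jz_i/\omega_i$ is positive and is attained, for some $i$, at an interior point. Since $z\le t\omega$, at that point \eqref{lin} gives $0\le L_iz_i+(Gz)_i\le tE_i<0$. This proves the claim.

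\medskip
\noindent\textbf{Step 1:} \emph{For all large $R$ and all $h$, if $z^h(R)\le0$, then $z^h\le0$ on $[R,\infty)$.}

Take $\omega=(\sqrt\xi\,e^{-\lambda\xi},\,e^{-\mu\xi/2})$. Then $z\le\Psi$, and $\Psi=o(\omega)$ componentwise at $+\infty$. For large $\xi$ we have $\omega_1'<0$, and since $c\ge2\lambda$,
\[
L_1\omega_1+(1-a)\omega_1\le\omega_1''+2\lambda\omega_1'+\lambda^2\omega_1=-\tfrac14\xi^{-3/2}e^{-\lambda\xi}.
\]
Where $z_1>0$ we have $U<P$, and where $z_2>0$ we have $W<Q$. At such points, respectively,
\[
E_1\le-\tfrac14\xi^{-3/2}e^{-\lambda\xi}+aQ\omega_1+aP\omega_2,\qquad
E_2\le rb\,\omega_1-r(1-2Q)\,\omega_2,
\]
where we used \eqref{mu} for $E_2$. Both bounds are independent of $h$. They are negative for large $\xi$, because $Q\omega_1+P\omega_2=O(e^{-(\lambda+\mu/2)\xi})$ and $\omega_1=o(\omega_2)$. Claim \ref{cl} applies.

\medskip
\noindent\textbf{Step 2:} \emph{For all large $R$ and all $h$, if $x\le h-R$ and $z^h(x)\le0$, then $z^h\le0$ on $(-\infty,x]$.}

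Take $\omega=e^{-\mu\xi}(1,1)$. As $z$ is bounded, $z_i/\omega_i\to0$ at $-\infty$. Recall that $Q\le w^*$. Where $z_1>0$ and where $z_2>0$, respectively,
\[
G_{11}+G_{12}\le u^*-(2-a)U,\qquad
G_{21}+G_{22}\le r\big[b(1-W)+2w^*-1-bU\big].
\]
As $\xi-h\to-\infty$, the first bound tends to $-(1-a)u^*$. The second tends to $-r(1-b)v^*$ if $b<1$, and to $-r(b-1)$ if $b\ge1$. These limits are nonpositive, so both bounds are less than $\lambda\mu$ for $\xi\le h-R$. By \eqref{mu}, Claim \ref{cl} applies.

\medskip
\noindent\textbf{Step 3:} \emph{Sliding.}

Fix $R$ as in Steps 1 and 2, and so large that $P(R)<u^*$ and $Q(R)<w^*$. For large $h$ we have $R\le h-R$ and $z^h(R)\le0$, so $z^h\le0$ on $\R$. This inequality fails for very negative $h$, since $\Psi\not\equiv0$. Let $h_*$ be the least $h$ for which it holds.

Suppose that both components of $z^{h_*}$ are negative everywhere, and put $x=\min\{R,h_*-1-R\}$. For $h$ slightly less than $h_*$ we have $z^h\le0$ on $[x,R]$ by continuity, and hence on $\R$ by Steps 1 and 2. This contradicts the choice of $h_*$.

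So some component $z_i$ of $z=z^{h_*}\le0$ vanishes at a point. Let $j$ be the other index. By \eqref{lin},
\[
L_iz_i+G_{ii}z_i\ge-G_{ij}z_j\ge0.
\]
The strong maximum principle gives $z_i\equiv0$, and then $G_{ij}z_j\equiv0$. Here $G_{ij}>0$, because $U>0$ and $Q\le W<1$. Thus $\Psi=\Phi(\cdot-h_*)$.

It follows that $N_{c',b'}[\Phi]\ge0=N_{c,b}[\Phi]$, so equality holds in \eqref{mono}. Its first component gives $c'=c$, and its second then gives $b'=b$.
\end{proof}

\subsection{Existence of the threshold}

\begin{lemma}\label{lem:large}
If $b$ is large, there is no wave for $(c_0,b)$.
\end{lemma}

\begin{proof}
As in \cite[\S6.1]{WXZ}, the reason is that $V$ becomes negligible. Put $\eta=a/4$, $\ell=\pi\sqrt{2/a}$ and $m=\eta e^{-3(\ell+1)}$. Let $b>1/m$, and suppose that there is a wave, normalized by $U(0)=\eta$. Since $c_0<2$, Lemma \ref{lem:tail} gives $U\ge m$ on $[0,\ell+1]$. Therefore
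\[
(dV'+c_0V)'=rV(bU+V-1)\ge r(bm-1)V(\ell)\qquad\text{on }[\ell,\ell+1].
\]
Integrating twice and using $V'>0$ and $0<V<1$, we get $d+2\ge\frac12r(bm-1)V(\ell)$. So for large $b$ we have $U,V\le\eta$ on $[0,\ell]$. There the positive function $Y=e^{\lambda\xi}U$ satisfies $Y''=(U-a+aV)Y\le-\frac a2Y$. This contradicts
\[
\int_0^\ell\Big(Y''+\frac a2Y\Big)\sin\frac{\pi\xi}{\ell}\,d\xi=\frac\pi\ell\big(Y(0)+Y(\ell)\big)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exist}
The minimal speed $c^*(b)$ and the threshold $b^*$ exist as stated in Theorem \ref{th:threshold}.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $(c,b)\in[c_0,\infty)\times(0,\infty)$ for which a wave exists. By Lemma \ref{lem:tail}, there are no waves with $c<c_0$.

The set $\mathcal E$ is relatively closed: normalize waves by $|\Phi(0)|=(1-a)/2$, pass to the limit, and use Lemma \ref{lem:wave}.

If $(c,b)\in\mathcal E$, $c'\ge c$ and $0<b'\le b$, then $(c',b')\in\mathcal E$. Indeed, otherwise Proposition \ref{prop:sub}, applied to a constant sequence, gives a steep sub-solution for $(c',b')$. Proposition \ref{prop:slide} then forces $(c',b')=(c,b)$, which is absurd.

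Given $b$, we have $F(e^{-\xi}p)\le Ce^{-\xi}p$ on $[0,\infty)$ for some $C$. So $e^{-\xi}p$ is a barrier for large $c$, and $(c,b)\in\mathcal E$ by Lemma \ref{lem:barrier}. Hence the set of wave speeds is an interval $[c^*(b),\infty)$.

If $b\le\mu^2/4$, the barrier \eqref{psi} with $\beta=\mu^2/4$ has $\psi(0)=(1,\mu^2/2)\ge(1,b)\ge p$, so $(c_0,b)\in\mathcal E$. With Lemma \ref{lem:large} and the first two properties of $\mathcal E$, this shows that $\{b:(c_0,b)\in\mathcal E\}=(0,b^*]$ for some $b^*\in[\mu^2/4,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:threshold}}

\begin{proposition}\label{prop:steep}
A wave for $(c,b)$ is steep if and only if $c=c^*(b)$ and $b\ge b^*$.
\end{proposition}

\begin{proof}
Let $c=c^*(b)$ and $b\ge b^*$. If $b>b^*$, take $b_n=b$ and $c_0\le c_n<c$ with $c_n\to c$. If $b=b^*$, take $c_n=c_0$ and $b_n=b^*+1/n$. In both cases there is no wave for $(c_n,b_n)$. Proposition \ref{prop:sub} gives a steep sub-solution for $(c,b)$, and by Proposition \ref{prop:slide} every wave for $(c,b)$ is a translate of it. So every such wave is steep.

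Conversely, a steep wave for $(c,b)$ is a steep sub-solution. Proposition \ref{prop:slide}, applied with a wave for $(c^*(b),b)$, gives $c=c^*(b)$. If $b<b^*$, the same proposition applied with a wave for $(c_0,b^*)$ gives $b=b^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
By Lemma \ref{lem:exist}, only the assertions on (i)--(iii) and on the sign of $I$ remain. Let $\Phi$ be a wave with speed $c=c^*(b)$, and put $Z=e^{\lambda\xi}U$. Then
\begin{equation}\label{Z}
Z''+(c-c_0)(Z'-\lambda Z)=-e^{\lambda\xi}\,U\,[a(1-V)-U].
\end{equation}
By Lemma \ref{lem:tail}, $|Z'|\le(c+2)Z$. In particular, $Z$ and $Z'$ decay exponentially at $-\infty$. By Lemmas \ref{lem:tail} and \ref{lem:asy} and Proposition \ref{prop:steep}, $Z=O(\xi)$ at $+\infty$ and the integral $I$ converges absolutely.

If $b\le b^*$, then $c=c_0$, and integrating \eqref{Z} gives $I=-A$, with $A$ as in Lemma \ref{lem:asy}(a). By Proposition \ref{prop:steep}, $A>0$ for $b<b^*$, while $A=0<B$ for $b=b^*$. So (ii) and (iii) hold when $b=b^*$. When $b<b^*$, (ii) fails and $I<0$.

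If $b>b^*$, then $c>c_0$ and the wave is steep. By Lemma \ref{lem:asy}(b), $Z$ and $Z'$ decay exponentially at $+\infty$ as well. So (ii) fails, and \eqref{Z} gives $I=\lambda(c-c_0)\int_\R Z\,d\xi>0$.
\end{proof}

\section{Classification of the traveling waves}

\begin{proof}[Proof of Theorem \ref{th:class}]
If $c=c^*(b)=c_0$, Lemma \ref{lem:asy}(a) gives the expansion in (1). If $c=c^*(b)>c_0$, then $b>b^*$, so the wave is steep by Proposition \ref{prop:steep}, and Lemma \ref{lem:asy}(b) gives the expansion in (2). If $c>c^*(b)$, the wave is not steep, and the same lemma gives the expansion in (3).

These three cases cover all waves. The three expansions exclude one another, because $\lambda^-(c)<\lambda<\lambda^+(c)$ for $c>c_0$. The converse implications follow.
\end{proof}

\end{document}
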